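\documentclass[letterpaper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mK}{\mathcal{K}_\delta}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Bin}{\mathbf{Bin}}

\title{On Kotzig's conjecture and optimal packing of Hamilton cycles in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A family of edge-disjoint perfect matchings is \emph{perfect} if every two of its members together form a Hamilton cycle. Kotzig conjectured that a complete graph of even order $n$ has a perfect family of size $n-1$. We prove the corresponding statement for sparse random graphs. There is a constant $\alpha>0$ such that, with high probability, every graph $G$ with at most $n^{1+\alpha}$ edges in the random graph process on an even number $n$ of vertices has a perfect family of size $\delta(G)$. This size is best possible.

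In particular, these graphs have an optimal packing of Hamilton cycles which splits into perfect matchings that can be paired up again in any way. The proof rests on a new observation: after a few random edges are planted, a canonically chosen family of perfect matchings has few two-colored cycles.
\end{abstract}

\section{Introduction}
A \emph{Hamilton cycle} is a cycle through all the vertices of a graph. No useful characterization of Hamiltonian graphs is known, but in random graphs only the most obvious obstruction matters. Let $\mG(n,p)$ be the random graph on $[n]$ in which each pair is an edge independently with probability $p$. The \emph{random graph process} $G^{(0)},G^{(1)},\ldots$ starts with the empty graph on $[n]$ and adds the pairs one at a time in a uniformly random order. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

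Bollob\'as \cite{Bol} and Ajtai, Koml\'os and Szemer\'edi \cite{AKS} showed that w.h.p.\ the process becomes Hamiltonian at the step at which its minimum degree reaches $2$. Much of the later work asks how much more a larger minimum degree gives. Two standard measures are the number of edge-disjoint Hamilton cycles and the number of edges that must be deleted to destroy all Hamilton cycles. We study a structure that is optimal for both.

\subsection{Perfect families}
\begin{defn}
A \emph{perfect family} in a graph of even order is a family of pairwise edge-disjoint perfect matchings, every two of which form a Hamilton cycle. We write $G\in\mK$ if $G$ has a perfect family of size $\delta(G)$.
\end{defn}

No perfect family is larger than the minimum degree $\delta(G)$. A regular graph is in $\mK$ precisely when it has a perfect $1$-factorization, and the central problem on this notion is the following.

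\begin{conj}[Kotzig \cite{Kot}]\label{c:Kotzig}
$K_n\in\mK$ for every even $n\geq4$.
\end{conj}

The conjecture is known when $n-1$ or $n/2$ is prime \cite{Kot,And}. A packing of $k/2$ Hamilton cycles splits into $k$ perfect matchings with $k/2$ Hamiltonian pairs. A perfect family requires all $\binom k2$ pairs to be Hamiltonian. The difficulty is that a change in one matching affects $k-1$ pairs at once.

\subsection{Previous work}
Bollob\'as and Frieze \cite{BF} showed that, for fixed $k$, w.h.p.\ the process has $\lfloor k/2\rfloor$ edge-disjoint Hamilton cycles as soon as its minimum degree is $k$. Frieze and Krivelevich \cite{FK} conjectured that $\mG(n,p)$ w.h.p.\ has $\lfloor\delta/2\rfloor$ such cycles for every $p$. Ben-Shimon, Krivelevich and Sudakov \cite{BKS} proved this for $p\leq1.02\ln n/n$ by way of a resilience theorem. Krivelevich and Samotij \cite{KS} reached $p\leq n^{-1+c}$ for a small constant $c>0$. The remaining range was settled by Knox, K\"uhn and Osthus \cite{KKO} and by K\"uhn and Osthus \cite{KO}. The local resilience of Hamiltonicity was determined asymptotically in \cite{LS,Mon,NST}, and its global resilience exactly by Y.~Alon \cite{Alo}.

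Much less is known about perfect families. Kim and Wormald \cite{KW} estimated the probability that certain prescribed pairs among a fixed number of random matchings form Hamilton cycles. Glock and Sgueglia \cite{GS} proved that, for every fixed $k$, the graph $\mG(n,p)$ w.h.p.\ has a perfect family of size $k$ when $p\geq C(k)\ln n/n$. A hitting-time version is the subject of a recent preprint of Glock, Lichev and Sgueglia \cite{GLS}. We are not aware of an earlier result in which the size of the family is comparable to the average degree of the random graph.

\subsection{Our results}
Throughout the paper $n$ is even. Our main result says that the minimum degree is the only obstruction during the whole sparse phase of the process.

\begin{mainthm}\label{t:process}
There is an absolute constant $\alpha>0$ such that w.h.p.\ $G^{(m)}\in\mK$ simultaneously for all $m\leq n^{1+\alpha}$.
\end{mainthm}

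Thus a perfect family of size $k$ appears at the very step at which the minimum degree reaches $k$, for all $k$ up to a power of $n$. We deduce this, with $\alpha=10^{-7}$, from the following estimate.

\begin{mainthm}\label{t:Gnp}
Let $\eps=10^{-4}$. If $n$ is large and $\ln n-\ln\ln n\leq np\leq n^{\eps/100}$, then $\Pr[\mG(n,p)\notin\mK]\leq n^{-\eps/2}$.
\end{mainthm}

Optimal packing and optimal global resilience follow together.

\begin{mainthm}\label{t:res}
W.h.p.\ the following holds for all $m\leq n^{1+\alpha}$ and $0\leq j\leq\delta(G^{(m)})$. After any $j$ edges are deleted from $G^{(m)}$, there remain $\lfloor(\delta(G^{(m)})-j)/2\rfloor$ edge-disjoint Hamilton cycles.
\end{mainthm}
\begin{proof}
At least $\delta(G^{(m)})-j$ members of the perfect family are untouched. Pair them up arbitrarily.
\end{proof}

We also obtain an approximate form of Kotzig's conjecture for random regular graphs.

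\begin{mainthm}\label{t:reg}
If $\ln n\ll\Delta\leq n^\alpha$, then w.h.p.\ a uniformly random $\Delta$-regular graph on $[n]$ has a perfect family of size $(1-o(1))\Delta$.
\end{mainthm}
\begin{proof}
Kim and Vu \cite{KV} proved that, for $\ln n\ll\Delta\ll n^{1/3}/\ln^2n$, this graph can be coupled to contain $\mG(n,p)$ w.h.p., where $np=(1-o(1))\Delta$. W.h.p.\ $\delta(\mG(n,p))=(1-o(1))\Delta$, so Theorem \ref{t:Gnp} applies.
\end{proof}

Our results cover only the sparse range, and they do not prove Conjecture \ref{c:Kotzig} itself.

The proof has three parts. First, we build a small network of switches. Each switch can merge two cycles of one pair of matchings without harming any other pair. Second, we extend the network to perfect matchings in which almost all two-colored cycles pass through the appropriate switches. Third, we repair the few remaining cycles.

The second part is the main one. We plant a few random colored edges and choose the extension by a fixed optimization rule. Given the outcome, each chosen edge outside the network has a fair chance of being a planted one. The planted edges, in turn, are paired up uniformly at random. Together these facts control the long cycles of a solution about which we know almost nothing else.

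Several ingredients are borrowed. The switch is a many-colored version of the ladder absorber (see \cite{MonT}), and it is used like the comparators of \cite{HMMP,Muy}. Absorption was applied to perfect families in \cite{GS}. Our handling of vertices of low degree follows \cite{BKS,KS}. Splitting into bipartite pieces (compare \cite{FJ}) and selecting paths by Haxell's theorem (compare \cite{Muy}) are standard.

\subsection{Organization}
Section \ref{s:prelim} collects notation and tools. Section \ref{s:switch} contains the deterministic part of the argument. Section \ref{s:random} establishes the properties of $\mG(n,p)$ that we need. Theorems \ref{t:process} and \ref{t:Gnp} are proved in Section \ref{s:proof}, and Section \ref{s:conclusion} lists some open problems.

\section{Preliminaries}\label{s:prelim}
\subsection{Notation}
We identify graphs and matchings on $[n]$ with their edge sets. The set of vertices with a neighbor in $U$ is $N_G(U)$. The partner of $z$ in a matching $M$ is $M(z)$. We fix
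\[
\eps=10^{-4},\qquad K=1/\eps,
\]
and always assume that $n$ is large. An event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability $O(n^{-\eps})$, with an absolute implied constant.

\subsection{Tools}
The first two statements can be found in \cite{AS}.

\begin{thm}[Chernoff bounds]\label{t:Chernoff}
Let $X$ be binomial with mean $\mu$. For $0<\gamma<1$ and $t>0$,
\[
\Pr[X\leq\gamma\mu]\leq e^{-\mu(1-\gamma+\gamma\ln\gamma)}\leq e^{-(1-\gamma)^2\mu/2},\qquad
\Pr[X\geq t]\leq(e\mu/t)^t.
\]
\end{thm}

\begin{thm}[Harris]\label{t:Harris}
Consider a random subset of a finite set whose elements are included independently. Conditioning on a decreasing event cannot raise the probability of an increasing event. Conditioning on an increasing event cannot raise the probability of a decreasing event.
\end{thm}

\begin{thm}[Haxell \cite{Hax1,Hax2}]\label{t:Haxell}
Let the vertices of a graph be partitioned into classes $V_1,\ldots,V_m$, and put $V_I=\bigcup_{i\in I}V_i$. Suppose that for every nonempty $I\subseteq[m]$ and every set of at most $2|I|-2$ vertices of $V_I$, some vertex of $V_I$ has no neighbor in that set. Then there is an independent set with one vertex in each class.
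\end{thm}

\section{From switches to Hamiltonicity}\label{s:switch}
In this section $2\leq k\leq n^{\eps/100}$, and the elements of $[k]$ are called \emph{colors}.

\subsection{Networks}
For distinct colors $a,c$, a \emph{$(c,a)$-wire} is a path of odd length between $3$ and $3\ln n$ whose edges are colored $c,a,c,\ldots,a,c$.

\begin{defn}
For colors $a<b$, an \emph{$(a,b)$-switch} consists of the following.
\begin{enumerate}
\item A cycle $u,w_1,\ldots,w_s,v,w'_s,\ldots,w'_1$ with $s\geq1$, of length at most $3\ln n$. Its perfect matching containing $uw_1$ has color $a$. Its other edges are uncolored and are called \emph{reserved}.
\item A $(c,a)$-wire from $w_i$ to $w'_i$ for every $c\neq a$ and $i\in[s]$, except for $(c,i)=(b,1)$.
\item A \emph{pendant edge} of color $b$ from $w_1$ to a further vertex, called an \emph{$(a,b)$-mark}.
\end{enumerate}
A \emph{network} $H$ contains, for every $a<b$, a sequence of $\lceil n^{100\eps}\rceil$ such $(a,b)$-switches. The vertex $v$ of each is joined to the vertex $u$ of the next by a $(b,a)$-wire. All the cycles, wire interiors and marks are pairwise disjoint.
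\end{defn}

A network has at most $n^{101\eps}$ vertices and at most $n^{101\eps}$ edges. Its edges of color $a$ form a matching $H_a$, and each vertex meets at most one reserved edge. For $k=1$ we take the network to be empty.

Perfect matchings $P_1,\ldots,P_k$ of $K_n$ \emph{extend} $H$ if they are pairwise edge-disjoint, avoid the reserved edges, and satisfy $H_a\subseteq P_a$ for all $a$. For $a<b$ we call $P_a\cup P_b$ a \emph{track}. A cycle of this track is \emph{marked} if it contains an $(a,b)$-mark.

\begin{lem}\label{l:flip}
Let $H$ be a network.
\begin{enumerate}
\item No $H_a\cup H_b$ contains a cycle.
\item If $P_1,\ldots,P_k$ extend $H$ and all cycles of all tracks are marked, then $H\cup P_1\cup\dots\cup P_k$ has a perfect family of size $k$.
\end{enumerate}
\end{lem}
\begin{proof}
To \emph{flip} an $(a,b)$-switch is to exchange the colored and the reserved edges of its cycle. For $c\neq a,b$, the colored edges of the cycle and the $(c,a)$-wires of the switch form the $u$--$v$ path
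\[
u\,w_1\sim w'_1\,w'_2\sim w_2\,w_3\sim w'_3\cdots v,
\]
where $\sim$ denotes a wire. After a flip they form its mirror image, a $u$--$v$ path on the same vertices. For $c=b$ the first wire is absent, and we get two paths. Their pairs of ends are $\{u,w_1\},\{w'_1,v\}$ before the flip and $\{u,w'_1\},\{w_1,v\}$ after it.

(1) Let $a<b$. An interior vertex of a wire sees only the two colors of that wire, and a mark has degree one. So a cycle in $H_a\cup H_b$ would have to traverse one of the paths just described. Each of them has an end at which the cycle cannot continue. This end is $w_1$ or $w'_1$ in an $(a,b)$-switch, and it is $u$ in any other switch.

(2) Flipping an $(a,b)$-switch does not change the vertex sets of the cycles in any track other than $P_a\cup P_b$. If its two paths lie on different cycles of $P_a\cup P_b$, the flip merges these cycles. Perform such flips for as long as possible. The total number of cycles drops each time, and all cycles remain marked.

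At the end, the vertices $u,v$ and the mark of each $(a,b)$-switch lie on one cycle of $P_a\cup P_b$. The wires between consecutive switches then put all $(a,b)$-marks on the same cycle. Every cycle is marked, so this is a Hamilton cycle.
\end{proof}

\subsection{Detours}
Let $P_1,\ldots,P_k$ extend $H$. Delete from the track $P_a\cup P_b$ the pendant edges of the $(a,b)$-switches, and call the resulting components \emph{blocks}. A block is either an unmarked cycle or a path both of whose ends meet deleted edges.

Two edges of $\bigcup_aP_a$ outside $H$ \emph{conflict} if they lie in a common block of some track. Two such edges that share a vertex always conflict. A pair of vertices is \emph{new} if it belongs neither to $H$ nor to any $P_a$.

Let $e=yy'\in P_a\setminus H$. A \emph{detour} for $e$ is a $y$--$y'$ path of length at least $3$ whose edges are alternately new and in $P_a\setminus H$, with the first and last edges new. Its edges in $P_a$ are called \emph{inner}.

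\begin{lem}\label{l:detour}
Let $E_0\subseteq\bigcup_aP_a\setminus H$ be a matching that contains an edge of every unmarked cycle. Suppose that a detour is given for each $e\in E_0$, and that no inner edge conflicts with an edge of $E_0$ or with another inner edge of the same or a different detour. Then the union of $H$, the $P_a$ and the detours has a perfect family of size $k$.
\end{lem}
\begin{proof}
The detours are vertex-disjoint. For each $a$ and each $e\in E_0\cap P_a$, replace $e$ and the inner edges of its detour by the new edges of that detour. The resulting perfect matchings $P'_1,\ldots,P'_k$ extend $H$. By Lemma \ref{l:flip}, it suffices to show that each cycle $C$ of each $P'_a\cup P'_b$ is marked.

If $C$ has no new edge, it is an old cycle that avoids $E_0$, so it is marked. Otherwise $C$ contains an end $z$ of an inner edge $f$ of color $a$ or $b$. The block of $P_a\cup P_b$ containing $f$ has lost no other edge. In particular it has no edge of $E_0$, so it is a path. The part of this path leading from $z$ away from $f$ survives, and so does the pendant edge at its end. Hence $C$ is marked.
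\end{proof}

\section{Structural properties of $\mG(n,p)$}\label{s:random}
Let $p$ be as in Theorem \ref{t:Gnp}. Put $p_0=p-2n^{-1-2\eps}$ and $d=np_0$, so that $(1-o(1))\ln n\leq d\leq n^{\eps/100}$. Let $X\sim\Bin(n-1,p_0)$, and let $k_0$ be the least integer with $\Pr[X\leq k_0]\geq n^{-1+\eps}$. Set
\[
r=\Big\lceil\frac{\ln n}{\sqrt{\ln\ln n}}\Big\rceil,\quad
\beta=\lfloor\sqrt r\rfloor,\quad
\ell=\Big\lceil\frac{\ln n}{\ln\beta}\Big\rceil,\quad
h=\Big\lfloor\frac n{d^2}\Big\rfloor,\quad
\rho=n^{-1-10\eps}.
\]
Note that $\ell=o(r)$ and $r=o(\ln n)$.

Fix $1\leq k\leq k_0$. We work with the following independent objects:
\begin{itemize}
\item graphs $G_0\sim\mG(n,p_0)$, $B\sim\mG(n,n^{-1-2\eps})$ and $R\sim\mG(n,\rho)$;
\item \emph{planted} matchings $F_1,\ldots,F_k$, each equal to a given matching $M$ of $K_n$ with probability proportional to $\rho^{|M|}$.
\end{itemize}
Write $F=(F_1,\ldots,F_k)$, $U_a=V(F_a)$ and $U=\bigcup_aU_a$. The graph $G_1=G_0\cup B$ has distribution $\mG(n,p_1)$ for some $p_1\leq2d/n$. A vertex is \emph{low} if its degree in $G_0$ is less than $k_0+r$, and $L$ is the set of low vertices.

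We use the following bound three times. If $Z$ is a fixed set with $|Z|\leq n^{1-8\eps}$, then
\begin{equation}\label{e:few}
\Pr[\text{some vertex has at least $K$ neighbors in $Z$ in }\mG(n,p_1)]\leq n(|Z|p_1)^K\leq n^{-6}.
\end{equation}

\begin{clm}\label{c:deg}
We have $k_0\leq d-\frac12\sqrt{d\ln n}$. Moreover, w.v.h.p.:
\begin{enumerate}
\item $\delta(G_0)\leq k_0$, $|L|\leq n^{3\eps}$ and $|L\cup N_{G_0}(L)|\leq n^{4\eps}$;
\item any two low vertices are at distance at least $5$ in $G_1$;
\item every vertex $x$ has at most three $G_1$-neighbors in $L'\cup N_{G_1}(L')$, where $L'=L\setminus\{x\}$.
\end{enumerate}
\end{clm}
\begin{proof}
Let $j=\lfloor d-\frac12\sqrt{d\ln n}\rfloor$. By Stirling's formula and $\ln(j/d)\leq j/d-1$,
\[
\Pr[X=j]=(1+o(1))\frac{e^{-d}d^j}{j!}\geq\frac{e^{-(d-j)^2/d}}{4\sqrt d}\geq n^{-1/3}.
\]
Hence $k_0\leq j$.

Let $\pi=\Pr[X\leq k_0]$. The events that two given vertices have degree at most $k_0$ in $G_0$ have covariance at most $2p_0\pi^2$. Chebyshev's inequality gives $\Pr[\delta(G_0)>k_0]\leq1/(n\pi)+2p_0=O(n^{-\eps})$.

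Theorem \ref{t:Chernoff} shows that $k_0>\gamma\Ex X$ for a small absolute constant $\gamma>0$. Thus $\Pr[X=i+1]\leq(2/\gamma)\Pr[X=i]$ for all $i\geq k_0-1$, and
\[
\Pr[X<k_0+r]\leq(1+2/\gamma)^r\Pr[X<k_0]\leq n^{-1+2\eps}.
\]
Markov's inequality now bounds $|L|$. Low vertices have degree at most $2d$ in $G_0$, so (1) follows.

Consider a potential path of length $i\leq4$. If its ends are low, each has fewer than $k_0+r$ neighbors in $G_0$ outside the path. These two events are independent of each other and of the edges of the path, and each has probability at most $2n^{-1+2\eps}$. So the expected number of such paths in $G_1$ with low ends is $O(d^4n^{-1+4\eps})$, which gives (2).

The expected number of copies of $K_{2,3}$ in $G_1$ is $O(d^6/n)$. If there is none and (2) holds, then at most one vertex of $L'$ is within distance two of $x$, and it shares at most two neighbors with $x$. This gives (3).
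\end{proof}

\begin{clm}\label{c:planted}
Each $F_a$ can be coupled to be a subgraph of $\mG(n,\rho)$, and $\Pr[|U_a|<\sqrt n]\leq e^{-n^{1/3}}$. W.v.h.p.\ $|U|\leq n^{1-8\eps}$, the set $U$ avoids $L\cup N_{G_0}(L)$, and $G_1,F_1,\ldots,F_k$ are pairwise edge-disjoint.
\end{clm}
\begin{proof}
Deleting an edge from a matching leaves a matching. So, given the status of any other pairs, a pair belongs to $F_a$ with probability at most $\rho$. This gives the coupling. For $j\leq\sqrt n$,
\[
\frac{\Pr[|F_a|=j+1]}{\Pr[|F_a|=j]}=\frac{\rho}{j+1}\binom{n-2j}2\geq2,
\]
which gives the bound on $|U_a|$.

A vertex lies in $U$ with probability at most $kn^{-10\eps}$. The expected number of repeated edges is at most $n^2k\rho(p_1+k\rho)\leq n^{-9\eps}$. The remaining assertions follow from Markov's inequality and Claim \ref{c:deg}(1).
\end{proof}

Let $M$ be a matching of $K_n$ and let $G$ be a graph. An \emph{$M$-chain in $G$ from $x_0$} of \emph{length} $t$ is a sequence of distinct vertices $x_0,z_1,x_1,\ldots,z_t,x_t$ with $x_{i-1}z_i\in G$ and $z_ix_i\in M$. Its \emph{end} is $x_t$.

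\begin{clm}\label{c:grow}
W.v.h.p.\ $G_1$, and hence $G_0$, has the following property for every matching $M$ and every vertex $y$. Let $\mathcal C$ be a family of $M$-chains from $y$ that contains the chain of length $0$. Suppose that each member of length less than $\ell$ can be extended by one step within $\mathcal C$ in at least $r/4$ ways. Then the members of length $\ell$ have at least $h$ distinct ends.
\end{clm}
\begin{proof}
Suppose that $|A|=x\leq h$ and that every vertex of $A$ has at least $r/4$ neighbors in a set $A'$ of size $\beta x$. Then at least $rx/8$ of at most $\beta x^2$ specified pairs are edges. The probability that such sets exist is at most
\[
\sum_{x=1}^h\Big(\frac{en}x\Big)^{(\beta+1)x}\Big(\frac{8e\beta xp_1}r\Big)^{rx/8}
\leq\sum_{x=1}^h\Big(\frac xn\Big)^{rx/20}\leq\sum_{x\geq1}d^{-rx/10}=n^{-\omega(1)}.
\]
Here we used $8e\beta xp_1/r\leq xd/n\leq\sqrt{x/n}$.

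Assume that no such sets exist, and let $A_t$ be the set of ends of the members of length $t$. The map $z\mapsto M(z)$ is injective, so $|A_{t+1}|\geq\beta\min\{|A_t|,h\}$. Since $\beta^\ell\geq n$, the claim follows.
\end{proof}

\begin{clm}\label{c:near}
W.v.h.p.\ $G_0$ has $k_0$ edge-disjoint matchings such that the numbers of vertices they miss add up to at most $n^{1-4\eps}$.
\end{clm}
\begin{proof}
Let $t$ be the least integer with $2^{-t}d\leq\frac18\sqrt{d\ln n}$, so that $2^t\leq d$. Discard fewer than $2^t$ vertices to make the number $n'$ of remaining vertices divisible by $2^t$. Bisect them repeatedly, independently of $G_0$. At level $i\in[t]$ this gives $2^{i-1}$ pairs of parts of size $m_i=n'/2^i$. Put
\[
\mu_i=m_ip_0,\qquad f_i=\max\big\{0,\lfloor\mu_i-\sqrt{\mu_i\ln n/200}\rfloor\big\}.
\]
Summing the geometric series gives $\sum_if_i\geq d-\frac13\sqrt{d\ln n}\geq k_0$.

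Fix a pair of parts at a level with $f_i>0$, and drop the index $i$. We show that the bipartite graph between them has a subgraph with maximum degree at most $f$ and at least $fm(1-n^{-5\eps})$ edges. By the max-flow min-cut theorem, it suffices that
\[
e(A,A')\geq f(x+x'-m)-fmn^{-5\eps}
\]
for all subsets $A,A'$ of the two parts, of sizes $x$ and $x'$.

By symmetry let $x\leq x'$. The inequality is trivial unless $x>mn^{-5\eps}$ and $m-x'<x$. For each such $x$ there are at most $(em/x)^{2x}\leq(en^{5\eps})^{2x}$ choices of $A,A'$. We have $f(x+x'-m)\leq fxx'/m$ and $x'>m/2$. So Theorem \ref{t:Chernoff} bounds the failure probability of each choice by
\[
\exp\Big(-\frac{\ln n}{200\mu}\cdot\frac{xx'p_0}2\Big)\leq n^{-x/800}=n^{-12.5\eps x}.
\]
A union bound applies to all pairs of parts at once.

By K\H{o}nig's theorem, each of these subgraphs is a union of $f_i$ matchings. Combining the pairs within each level gives $\sum_if_i$ edge-disjoint matchings. In total they miss at most $d(n^{1-5\eps}+2^t)\leq n^{1-4\eps}$ vertices.
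\end{proof}

\begin{clm}\label{c:net}
W.v.h.p.\ $G_0$ contains a network $H$, determined by $G_0$ and $F$, with the following properties. The set $V(H)$ avoids $U\cup L\cup N_{G_0}(L)$, and every vertex sends fewer than $K$ edges of $G_0\setminus H$ into $V(H)$.
\end{clm}
\begin{proof}
Assume $k\geq2$ and condition on $F$ with $|U|\leq n^{1-8\eps}$. We first find $\lfloor n^{4\eps}\rfloor+1$ vertex-disjoint networks in $G_0-U$. Together they have at most $n^{106\eps}$ vertices. We may assume that $G_0$ contains independent graphs $G'\sim\mG(n,200/n)$ and $G''\sim\mG(n,p_0-200/n)$.

By Theorem \ref{t:Chernoff} and a union bound, w.v.h.p.\ $G'$ has at least $2n$ edges between any two disjoint sets of size $\lfloor n/4\rfloor$. Such a bipartite graph has a subgraph of minimum degree at least $3$, and hence an even cycle of length at most $3\ln n$. So we can choose the cycles of all the switches greedily in $G'-U$. Declare their vertices and those of $U$ to be \emph{used}. Fewer than $2n^{1-8\eps}$ vertices will ever be used.

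Next take the cycle vertices in turn. Expose the $G''$-edges from the current vertex to the unused vertices, and use up to $k-1$ of its neighbors for its wires and its pendant edge. The expected number of neighbors is at least $d-201$. By Claim \ref{c:deg} and Theorem \ref{t:Chernoff}, each step fails with probability at most $n^{-0.1}$.

For each wire, it remains to join two of these neighbors by a path of odd length. Let $w=\lceil0.6\log_2n\rceil$. From each of the two vertices grow sets $A_0,\ldots,A_w$. Here $A_0$ is the vertex itself, and $A_{i+1}$ consists of $2^{i+1}$ unused vertices with a $G''$-neighbor in $A_i$, which then become used. The number of available vertices is binomial with mean $(1-o(1))2^id$, so each step fails with probability at most $n^{-0.4}$.

No pair between the two sets $A_w$ has been exposed. Hence an edge joins them except with probability $e^{-n^{0.1}}$. This gives a wire of length $2w+3$. Summing the failure probabilities shows that w.v.h.p.\ all the networks are found.

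Now fix an order on all systems of this many disjoint networks in $K_n-U$, and let $H^*$ be the first one contained in $G_0$. Given $H^*$, the other edges of $G_0$ are conditioned on a decreasing event. By Theorem \ref{t:Harris} and \eqref{e:few}, w.v.h.p.\ every vertex sends fewer than $K$ of them into $V(H^*)$. By Claim \ref{c:deg}(1), one of the networks in $H^*$ avoids $L\cup N_{G_0}(L)$. Take the first such network as $H$.
\end{proof}

\begin{defn}
A \emph{scheme} for $(G_1,F)$ is a pair $(H,M)$, where $H\subseteq G_1$ is a network and $M=(M_1,\ldots,M_k)$ consists of pairwise edge-disjoint matchings in $G_1$. We require that each $M_a$ covers exactly $[n]\setminus U_a$, contains $H_a$, and avoids the reserved edges.
\end{defn}

\begin{lem}\label{l:scheme}
W.v.h.p.\ either $\delta(G_0)<k$ or a scheme exists.
\end{lem}
\begin{proof}
Fix $G_0$ and $F$ with $\delta(G_0)\geq k$ for which the conclusions of the preceding claims concerning $G_0$ and $F$ hold. By \eqref{e:few}, we may also assume that each vertex has fewer than $K$ neighbors in $U$ in $G_0$. The graph $B$ is still unexposed. Let $H$ be given by Claim \ref{c:net}, and put
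\[
Z=V(H)\cup U\cup L\cup N_{G_0}(L).
\]

At each low vertex, choose $k$ edges of $G_0$ and give them the colors $1,\ldots,k$. These stars are disjoint from each other and from $V(H)\cup U$. Take $k$ matchings from Claim \ref{c:near} and delete their edges that meet $Z$. Add to the $a$th matching the edges of color $a$ in $H$ and in the stars, and call the result $M_a$.

A \emph{gap} is a pair $(y,a)$ such that $y\notin U_a$ and $M_a$ misses $y$. There are at most $n^{1-4\eps}+2k|Z|\leq2n^{1-4\eps}$ gaps, and their number in each color is even. We remove them two at a time by augmenting paths, never touching the edges of $H$ or of the stars.

Let $(y,a)$ and $(y',a)$ be distinct gaps. Neither vertex is low. A vertex $x$ that is not low has at least $r-1$ edges of $G_0$ outside $H$ and the current matchings. At most $2K+3$ of these lead into $Z$.

We grow an $M_a$-chain from $y$ and then one from $y'$, each of length $\ell$. At each step we use such an edge $xz$, where $z$ lies outside $Z\cup\{y,y'\}$ and outside the chains built so far. There are at least $r/4$ choices. If in any such construction some choice of $z$ is missed by $M_a$, we have an augmenting path. Otherwise the next end $M_a(z)$ always exists, and it is not low because $z\notin Z$.

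In the latter case apply Claim \ref{c:grow} to $y$, and then to $y'$ for each fixed first chain. We obtain at least $h^2/2$ pairs $xx'$ that are the ends of two disjoint chains from $y$ and $y'$. At least $h^2/3$ of them lie outside $H$ and the current matchings, and each of these would complete an augmenting path. Test previously untested pairs of this kind, one at a time, until one belongs to $B$. Then augment.

This procedure can run for as long as fewer than $h^2/4$ tests have been made in total. Each test succeeds independently with probability $n^{-1-2\eps}$, and $h^2n^{-1-2\eps}\geq n^{1-3\eps}$. By Theorem \ref{t:Chernoff}, w.v.h.p.\ all gaps are removed before the tests run out.
\end{proof}

\section{Proof of Theorems \ref{t:process} and \ref{t:Gnp}}\label{s:proof}
Our goal is the following statement.

\begin{lem}\label{l:main}
W.v.h.p.\ either no scheme exists, or $G_1\cup R\cup F_1\cup\dots\cup F_k$ has a perfect family of size $k$.
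\end{lem}

For $k=1$ the matching $M_1\cup F_1$ will do, so assume $k\geq2$. Until Lemma \ref{l:main} is proved, all events and random variables are restricted to the event that a scheme exists. In particular, ``w.v.h.p.\ $\mathcal A$'' means that the probability that a scheme exists and $\mathcal A$ fails is $O(n^{-\eps})$.

\subsection{The canonical scheme}
Fix an order on the networks in $K_n$, and assign distinct powers of two as weights to the pairs $(e,a)\in K_n\times[k]$. The \emph{canonical} scheme $(H,M)$ is the scheme with the earliest network and, subject to this, with the least total weight of the pairs $(e,a)$ with $e\in M_a$. It depends on $F$ only through $U_1,\ldots,U_k$.

Put $P_a=M_a\cup F_a$ and $P=(P_1,\ldots,P_k)$. Each $P_a$ is a perfect matching of $K_n$. For now we allow different $P_a$ to share a pair, and regard tracks and blocks as multigraphs. The \emph{spare} edges are those of
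\[
S=G_1\setminus(H\cup M_1\cup\dots\cup M_k).
\]
Define $\theta$ by $\theta/(1-\theta)=\rho(1-p_1)/p_1$. Then $\theta\geq n^{-11\eps}$.

\begin{lem}\label{l:cond}
\begin{enumerate}
\item Given $H,M,F$, an increasing event concerning $S$ is at most as likely as it is for $\mG(n,p_1)$.
\item Given $H,P,S$, regard $F$ as a subset of the colored edges $\{(e,a):e\in P_a\setminus H_a\}$. A decreasing event concerning $F$ is at most as likely as it is when each of these is included independently with probability $\theta$.
\item Given $G_1$, the sets $U_1,\ldots,U_k$, and $F_c$ for all $c\neq a$, the objects $H,M,S$ are determined and $F_a$ is a uniformly random perfect matching of $U_a$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Deleting a spare edge creates no new scheme and leaves $(H,M)$ a scheme, so $(H,M)$ stays canonical. Thus $S$ is a binomial random subset of the remaining pairs, conditioned on a decreasing event. Apply Theorem \ref{t:Harris}.

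(2) Take $e\in M_a\setminus H_a$. Delete it from $G_1$ and add it to $F_a$. Then $(H,M)$, with $e$ removed from $M_a$, is a scheme for the new pair $(G_1,F)$. Conversely, adding $e$ in color $a$ to any scheme for the new pair gives a scheme for the old pair. This keeps the network and raises the weight by a fixed amount. Hence the reduced scheme is canonical, and the operation leaves $H,P,S$ unchanged.

Once $H,P,S$ are fixed, $G_1$ is determined by $F$. We have just shown that the possible values of $F$ form an increasing family. The probability of each of them is proportional to $(\rho(1-p_1)/p_1)^{|F|}$. So $F$ is a $\theta$-random subset conditioned on an increasing event, and Theorem \ref{t:Harris} applies again.

(3) All perfect matchings of $U_a$ have the same probability, and the canonical scheme does not depend on which one is chosen.
\end{proof}

\subsection{The cycles of the tracks}
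Let $Q$ be the set of vertices with fewer than $r-1$ spare edges. At most $k+1$ edges of $G_1$ at any vertex are not spare, so $Q\subseteq L$. Call a cycle of a track \emph{short} if it has at most $n^{110\eps}$ vertices.

\begin{lem}\label{l:tracks}
W.v.h.p.:
\begin{enumerate}
\item the tracks have at most $n^{13\eps}$ cycles in total;
\item every block has at most $n^{1-73\eps}$ vertices;
\item the short cycles of all the tracks are pairwise vertex-disjoint and avoid $V(H)\cup Q$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix $a<b$. The graph $M_a\cup P_b$ consists of cycles and of paths whose ends are the vertices of $U_a$. By Lemma \ref{l:cond}(3), these ends are joined by a uniformly random matching. So the expected number of cycles of $P_a\cup P_b$ containing an edge of $F_a$ is at most $1+\frac13+\dots+\frac1{n-1}\leq\ln n$. The same holds for $F_b$.

On the other hand, every cycle of the track has an edge outside $H$, by Lemma \ref{l:flip}(1). By Lemma \ref{l:cond}(2), given $H,P,S$, this edge is planted with probability at least $\theta$. The expected number of cycles in the track is therefore at most $2\theta^{-1}\ln n$. Sum over the tracks and apply Markov's inequality.

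(2) Fix $a<b$. Each of the following statements fails with probability at most $e^{-n^{\eps/2}}$, the third on the event that the first holds.
\begin{itemize}
\item[(i)] At least $n^{88\eps}$ of the $(a,b)$-marks lie in $U_a$.
\item[(ii)] Every path in $P_a\cup P_b$ with at least $n^{12\eps}$ edges of $P_a\setminus H_a$ contains an edge of $F_a$.
\item[(iii)] Every path in $P_a\cup P_b$ with at least $n^{1-87\eps}$ edges of $F_a$ contains an $(a,b)$-mark.
\end{itemize}
For (i), the edges of $P_a$ at the $(a,b)$-marks lie outside $H$, and there are at least $n^{100\eps}/2$ of them. Apply Lemma \ref{l:cond}(2) and Theorem \ref{t:Chernoff}. For (ii), apply Lemma \ref{l:cond}(2) to each of the at most $2n^2$ paths in the track.

For (iii), use Lemma \ref{l:cond}(3). Start at a vertex of $U_a$ and follow the track from its $F_a$-edge, revealing edges of $F_a$ only as they are needed. Until an $(a,b)$-mark is met or the cycle closes, each revealed edge leads to such a mark with probability at least $n^{88\eps}/n$. A union bound over the starting vertex gives (iii).

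By (ii) and (iii), a path without $(a,b)$-marks has at most $2n^{1-75\eps}+n^{101\eps}$ edges of color $a$, and hence at most $n^{1-74\eps}$ vertices. Every block is spanned by such a path together with at most two further vertices.

(3) For a color $c$, let $W_c$ consist of $V(H)\cup Q$ and the vertices of all short cycles in the tracks that do not involve $c$. By (1) and Claim \ref{c:deg}, w.v.h.p.\ $|W_c|\leq n^{124\eps}$ for all $c$. The set $W_c$ is determined by $H,P,S$. It is also determined by the data in Lemma \ref{l:cond}(3) for the color $c$.

Fix $a\neq c$. Let $\mathcal B$ be the event that $|W_c|\leq n^{124\eps}$ and some short cycle of $P_a\cup P_c$ meets $W_c$ and has an edge of $P_c\setminus H_c$. Define $\mathcal B'$ in the same way, but requiring an edge of $F_c$. Lemma \ref{l:cond}(2) gives $\Pr[\mathcal B']\geq\theta\Pr[\mathcal B]$.

To bound $\Pr[\mathcal B']$, suppose that $|U_c|\geq\sqrt n$. Follow the track from a given vertex of $W_c$, revealing $F_c$ as before. Each of the first $n^{110\eps}$ revealed edges closes the cycle with probability at most $2/\sqrt n$. By Claim \ref{c:planted},
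\[
\Pr[\mathcal B]\leq\theta^{-1}\big(2n^{234\eps-1/2}+e^{-n^{1/3}}\big)\leq n^{-0.4}.
\]
So w.v.h.p.\ $\mathcal B$ occurs for no pair $a,c$.

Every short cycle has an edge outside $H$, and therefore avoids $V(H)\cup Q$. In particular, all its edges lie outside $H$. Given short cycles in two different tracks, choose a color $c$ that belongs to the first track only. The first cycle avoids $W_c$, which contains the second.
\end{proof}

\subsection{Removing the unmarked cycles}
\begin{proof}[Proof of Lemma \ref{l:main}]
Call two vertices \emph{close} if they lie in a common block, and call a vertex close to a set if it is close to one of its members. Condition on $H,M,F$ for which parts (1) and (2) of Lemma \ref{l:tracks} hold. Then each vertex is close to at most $n^{1-72\eps}$ vertices.

Fix one edge of each short unmarked cycle. In each other unmarked cycle, fix $\lceil n^{14\eps}\rceil$ edges disjoint from $V(H)$. Call all these edges \emph{candidates}. Let $Z$ consist of $V(H)$ and all vertices close to an end of a candidate, so that $|Z|\leq n^{1-8\eps}$. W.v.h.p.\ the spare edges have the following two properties.
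\begin{itemize}
\item[\textbf{(S1)}] Every vertex sends fewer than $K$ spare edges into $Z$.
\item[\textbf{(S2)}] If $1\leq|T|\leq n^{20\eps}$, then fewer than $K|T|$ spare edges join a vertex of $T$ to a vertex close to $T$.
\end{itemize}
Indeed, their failures are increasing events, so Lemma \ref{l:cond}(1) applies. For (S1) use \eqref{e:few}. For (S2), the failure probability is at most
\[
\sum_{s\leq n^{20\eps}}n^s\big(esn^{1-72\eps}p_1/K\big)^{Ks}\leq\sum_{s\geq1}n^{-50s}.
\]

Now fix $G_1$ and $F$ satisfying (S1), (S2), Lemma \ref{l:tracks} and Claims \ref{c:deg}--\ref{c:grow}. By Claim \ref{c:planted},the matchings $P_1,\ldots,P_k$ extend $H$, and every spare edge is new. The graph $R$ is still unexposed.

Choose a matching $E_0$ of candidates that avoids $V(H)\cup Q$ and contains an edge of every unmarked cycle, with $|E_0|\leq n^{13\eps}$. For the short cycles, the fixed edges will do by Lemma \ref{l:tracks}(3). For the other cycles choose greedily, using $|Q|\leq n^{3\eps}$.

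Call a detour for an edge of $E_0$ \emph{good} if it has $2\ell$ inner edges, its new edges lie in $S\cup R$, and its inner edges conflict neither with each other nor with $E_0$.

\begin{clm}\label{c:avoid}
W.v.h.p.\ over $R$ the following holds. For every nonempty $I\subseteq E_0$ and every set $Y$ of at most $8\ell|I|$ vertices outside $V(E_0)$, some edge of $I$ has a good detour none of whose inner edges lies in a common block with a vertex of $Y$.
\end{clm}
\begin{proof}
Fix $I$ and $Y$. Start with $T=Y$. As long as some vertex outside $T$ sends at least $r/10$ spare edges to vertices close to $T$, add it to $T$. After $|I|$ additions we would have $|T|\leq9\ell|I|$, with at least $r|I|/20$ spare edges joining $T$ to vertices close to $T$. Since $\ell=o(r)$, this contradicts (S2). So the process stops after fewer than $|I|$ additions. As $I$ is a matching disjoint from $Y$, some $e=yy'\in I$ avoids the final set $T$. Let $a$ be its color.

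We grow a $P_a$-chain from $y$ and then one from $y'$, each of length $\ell$, keeping the current end $x$ outside $T\cup Q$. Of the at least $r-1$ spare edges $xz$, discard those for which one of the following holds.
\begin{itemize}
\item $z\in Z$. There are fewer than $K$ of these, by (S1).
\item $z$ is close to $T$. There are fewer than $r/10$, since $x\notin T$.
\item $z$ is close to a vertex of the chains built so far. There are fewer than $K(4\ell+2)$, by (S2) applied to the vertex set of these chains.
\item $P_a(z)\in Q$. In this case $P_a(z)$ is a low vertex other than $x$, and it is joined to $z$ in $G_1$ because $U\cap L=\emptyset$. There are at most three of these, by Claim \ref{c:deg}(3).
\end{itemize}
At least $r/4$ edges remain. For each of them $z\notin V(H)$, so $P_a(z)$ is close to $z$. Hence $P_a(z)$ lies outside $T\cup Q\cup V(E_0)$ and outside the chains, and it can serve as the next end. The edge $zP_a(z)$ conflicts neither with $E_0$ nor with an earlier $P_a$-edge of the chains, and it shares no block with a vertex of $Y$.

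Apply Claim \ref{c:grow} to $y$, and then to $y'$ for each fixed first chain. We obtain at least $h^2/2$ pairs of ends $xx'$, of which at least $h^2/3$ are new. If one of these belongs to $R$, it completes the required detour. The probability that none does is at most $e^{-\rho h^2/3}\leq\exp(-n^{1-11\eps})$. There are at most $\exp(n^{15\eps})$ choices of $I$ and $Y$, so the claim follows.
\end{proof}

Form an auxiliary graph whose vertices are the good detours, with one class for each edge of $E_0$. Join two detours if an inner edge of one conflicts with an inner edge of the other. The inner edges of any $2|I|-2$ or fewer good detours cover at most $8\ell|I|$ vertices, all outside $V(E_0)$. So Claim \ref{c:avoid} verifies the hypothesis of Theorem \ref{t:Haxell}. The resulting independent set is a system of detours as in Lemma \ref{l:detour}, which gives the perfect family.
\end{proof}

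\subsection{Completing the proofs}
\begin{proof}[Proof of Theorem \ref{t:Gnp}]
Write $G\sim\mG(n,p)$ as $G_0\cup G^+$, where $G^+\sim\mG(n,q)$ is independent of $G_0$ and $2n^{-1-2\eps}\leq q\leq3n^{-1-2\eps}$. A vertex of minimum degree in $G_0$, chosen before $G^+$ is exposed, meets $G^+$ with probability at most $nq$. So w.v.h.p.\ $\delta(G)=\delta(G_0)\leq k_0$.

Fix $1\leq k\leq k_0$. Since $n^{-1-2\eps}+(k+1)\rho\leq q$, Claim \ref{c:planted} lets us couple $B,R,F_1,\ldots,F_k$ to be subgraphs of $G^+$. By Lemmas \ref{l:scheme} and \ref{l:main}, the probability that $\delta(G_0)\geq k$ and $G$ has no perfect family of size $k$ is $O(n^{-\eps})$. Summing over $k$ gives
\[
\Pr[G\notin\mK]=O(dn^{-\eps})\leq n^{-\eps/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:process}]
Give the pairs independent uniform labels in $[0,1]$, and let $G(p)$ consist of those with label at most $p$. Put $p^-=(\ln n-\ln\ln n)/n$ and $p^+=n^{-1+\eps/100}$. W.h.p.\ $G(p^-)$ has an isolated vertex and $G(p^+)$ has at least $n^{1+\alpha}$ edges, where $\alpha=10^{-7}$.

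Call an edge \emph{critical} if its deletion lowers the minimum degree, and let $J=J(p)$ be the number of critical edges in $G(p)$. If a graph of the process is not in $\mK$, then neither is the first graph with the same minimum degree. It therefore suffices to bound the expected number of times $p\in[p^-,p^+]$ at which a critical edge arrives and $G(p)\notin\mK$. This expectation equals
\begin{equation}\label{e:int}
\int_{p^-}^{p^+}\frac1p\,\Ex\big[J\cdot\mathbf 1_{\{G(p)\notin\mK\}}\big]\,dp.
\end{equation}

In any graph, at most $n$ non-edges become critical when added, since each must contain a fixed vertex of minimum degree. Thus $\Ex J\leq np/(1-p)$.

Suppose that two non-edges $e,f$ of a graph $\Gamma$ are both critical in $\Gamma+e+f$, and let $j=\delta(\Gamma+e+f)$. Then $j\in\{\delta(\Gamma)+1,\delta(\Gamma)+2\}$. At most four vertices have degree less than $j$ in $\Gamma$, and each of $e,f$ contains one of them. So there are at most $32n^2$ such ordered pairs, and $\Ex[J(J-1)]\leq32n^2p^2/(1-p)^2$.

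Hence $\Ex J^2=O(n^2p^2)$. By the Cauchy--Schwarz inequality and Theorem \ref{t:Gnp}, the integral \eqref{e:int} is $O(np^+n^{-\eps/4})=o(1)$.
\end{proof}

\section{Concluding remarks and further research directions}\label{s:conclusion}
We have not optimized $\alpha$. The method has a natural limit, since a network has $\Omega(k^3)$ edges while $k$ perfect matchings have only $kn/2$. Going beyond $k=\sqrt n$ would require switches that serve many tracks at once. We expect Theorem \ref{t:process} to hold for all $m$, but that statement includes Kotzig's conjecture for large $n$.

Two intermediate questions seem more accessible. The first is whether random regular graphs of every degree at least $3$ w.h.p.\ have perfect $1$-factorizations. Our switches and detours both need spare edges, which is why Theorem \ref{t:reg} is only approximate. The second concerns local resilience: does every spanning subgraph of $\mG(n,p)$ with minimum degree at least $(1/2+\eta)np$ have a perfect family of size $\Omega(np)$, when $\eta>0$ is fixed and $\ln n\ll np\leq n^\alpha$? Lemma \ref{l:cond} does not apply directly once an adversary has deleted edges.

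\begin{thebibliography}{99}
\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, First occurrence of Hamilton cycles in random graphs, \emph{North-Holland Math. Stud.} 115 (1985), 173--178.
\bibitem{AS} N. Alon and J. Spencer, \emph{The Probabilistic Method}, 3rd ed., Wiley, 2008.
\bibitem{Alo} Y. Alon, The global resilience of Hamiltonicity in $G(n,p)$, preprint.
\bibitem{And} B. A. Anderson, Finite topologies and Hamiltonian paths, \emph{J. Combin. Theory Ser. B} 14 (1973).
\bibitem{BKS} S. Ben-Shimon, M. Krivelevich and B. Sudakov, On the resilience of Hamiltonicity and optimal packing of Hamilton cycles in random graphs, arXiv:1101.3099.
\bibitem{Bol} B. Bollob\'as, The evolution of sparse graphs, in \emph{Graph Theory and Combinatorics}, Academic Press, 1984.
\bibitem{BF} B. Bollob\'as and A. Frieze, On matchings and Hamiltonian cycles in random graphs, \emph{Ann. Discrete Math.} 28 (1985).
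\bibitem{FJ} A. Ferber and V. Jain, 1-factorizations of pseudorandom graphs, \emph{Random Structures Algorithms} 57 (2020).
\bibitem{FK} A. Frieze and M. Krivelevich, On two Hamilton cycle problems in random graphs, \emph{Israel J. Math.} 166 (2008).
\bibitem{GLS} S. Glock, L. Lichev and A. Sgueglia, A hitting-time version of Kotzig's conjecture in random graphs, arXiv:2611.02128.
\bibitem{GS} S. Glock and A. Sgueglia, On Kotzig's conjecture in random graphs, to appear.
\bibitem{Hax1} P. E. Haxell, A condition for matchability in hypergraphs, \emph{Graphs Combin.} 11 (1995).
\bibitem{Hax2} P. E. Haxell, A note on vertex list colouring, \emph{Combin. Probab. Comput.} 10 (2001).
\bibitem{HMMP} J. Hyde, N. Morrison, A. M\"uyesser and M. Pavez-Sign\'e, Spanning trees in pseudorandom graphs via sorting networks, \emph{Proc. Amer. Math. Soc.} (2025).
\bibitem{KV} J. H. Kim and V. H. Vu, Sandwiching random graphs: universality between random graph models, \emph{Adv. Math.} 188 (2004).
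\bibitem{KW} J. H. Kim and N. C. Wormald, Random matchings which induce Hamilton cycles, and Hamilton decompositions of random regular graphs, \emph{J. Combin. Theory Ser. B} 81 (2001).
\bibitem{KKO} F. Knox, D. K\"uhn and D. Osthus, Edge-disjoint Hamilton cycles in random graphs, \emph{Random Structures Algorithms} 46 (2015).
\bibitem{Kot} A. Kotzig, Hamilton graphs and Hamilton circuits, in \emph{Theory of Graphs and its Applications} (Smolenice, 1963), Prague, 1964.
\bibitem{KS} M. Krivelevich and W. Samotij, Optimal packings of Hamilton cycles in sparse random graphs, \emph{SIAM J. Discrete Math.} 26 (2012).
\bibitem{KO} D. K\"uhn and D. Osthus, Hamilton decompositions of regular expanders: applications, \emph{J. Combin. Theory Ser. B} 104 (2014).
\bibitem{LS} C. Lee and B. Sudakov, Dirac's theorem for random graphs, \emph{Random Structures Algorithms} 41 (2012), 293--305.
\bibitem{Mon} R. Montgomery, Hamiltonicity in random graphs is born resilient, \emph{J. Combin. Theory Ser. B} 139 (2019).
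\bibitem{MonT} R. Montgomery, Spanning trees in random graphs, \emph{Adv. Math.} 356 (2019).
\bibitem{Muy} A. M\"uyesser, Hamiltonicity of mildly pseudorandom regular graphs, arXiv:2609.35766.
\bibitem{NST} R. Nenadov, A. Steger and M. Truji\'c, Resilience of perfect matchings and Hamiltonicity in random graph processes, \emph{Random Structures Algorithms} 54 (2019), 797--819.
\end{thebibliography}
\end{document}
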